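\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uu}{\mathcal{U}}

\title{Strongly multiplicative graphs via medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tardif and Wrochna proved that a graph in which no edge lies in two squares is
strongly multiplicative. We give a short proof, which describes a colouring of
one of the factors as a rounded median in a tree. It assumes only textbook facts
about covering trees and free groups. In particular, it does not rely on the
multiplicativity of $K_3$ and of odd cycles, which it proves along the way. The
same argument shows that for every odd $k$, the $k$-th power of a graph of girth
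$>4k$ is strongly multiplicative; Tardif and Wrochna obtained the case $k=3$ by
a separate method.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph $K$ is \emph{multiplicative} if a product of two graphs can have a
homomorphism to $K$ only when one of its factors has one. Hedetniemi conjectured
in 1966 that this holds for complete graphs. El-Zahar and Sauer~\cite{ES85}
confirmed it for $K_3$, and that turned out to be the last true case:
Shitov~\cite{Shi19} refuted the conjecture in 2019, and after a series of
improvements ending with~\cite{Tar23}, it is known to fail for every $K_n$ with
$n\geq4$. See Zhu's survey~\cite{Zhu25}.

The positive results have grown in another direction. H\"aggkvist, Hell, Miller
and Neumann-Lara~\cite{HHMN88} passed from $K_3$ to odd cycles,
Tardif~\cite{Tar05} to the circular cliques $K_{p/q}$ with $p/q<4$, and
Wrochna~\cite{Wro17} to graphs without \emph{squares}, that is, without
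$4$-cycles as subgraphs. Tardif and Wrochna~\cite{TW19} then allowed each edge
to lie in one square. Their proof builds on the earlier ones, and it is the only
proof of their theorem that we know of. Our aim is to replace this chain of
results with one short argument.

\subsection{The main theorem}

We write $G\to K$ when there is a homomorphism from $G$ to $K$. The product
$G\times H$ has vertex set $V(G)\times V(H)$, with two pairs adjacent when they
are adjacent in both coordinates. As in~\cite{TW19}, a graph $K$ is
\emph{strongly multiplicative} if for all connected graphs $G,H$ and all odd
cycles $C\subseteq G$, $C'\subseteq H$,
\[
(G\times C')\cup(C\times H)\to K
\qquad\text{implies}\qquad G\to K\ \text{ or }\ H\to K.
\]
This implies multiplicativity. Indeed, that is trivial if $K$ has no edge;
otherwise, components of $G$ and $H$ that do not map to $K$ contain odd cycles,
and the definition applies to them.

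\begin{theorem}[\cite{TW19}]\label{thm:main}
If no edge of $K$ lies in two squares, then $K$ is strongly multiplicative.
\end{theorem}

\subsection{Old and new ingredients}

The proof in~\cite{TW19} shows that the fundamental group of $K$ modulo squares
is free, and compares the fundamental group of a product with those of its
factors. This leads to two situations. In the first, a factor is coloured with
medians in a spanning tree of a cover of $K$, corrected by a case analysis
around the squares. In the second, the whole homomorphism is lifted to a
unicyclic cover, that cover is retracted to an odd cycle, and the theorem
of~\cite{ES85,HHMN88} is invoked.

We make two changes. First, we take medians in the universal cover of the
incidence graph between the vertices of $K$ and its squares and remaining edges.
Its deck group is free from the outset, and a median can be corrected by moving
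it to any nearest vertex of the right class. The triangle inequality then
replaces the case analysis (Lemma~\ref{lem:median}). Second, we use medians in
the second situation too, with just three entries, one of them very far away
(Lemma~\ref{lem:colour}). This removes the unicyclic covers, their retractions
and the theorem on odd cycles. The only product whose topology we need is that
of two cycles.

Several ideas are inherited. The choice of a factor by a parity invariant of odd
cycles goes back to~\cite{ES85}. Its version with commuting elements of a free
group is due to Wrochna~\cite{Wro17}, and Lemmas~\ref{lem:zigzag}
and~\ref{lem:torus} adapt his arguments. Covers in which squares lift to squares
were studied by Matsushita~\cite{Mat17}. The median of $n$ entries in
Lemma~\ref{lem:colour} and the pigeonhole step in Lemma~\ref{lem:median} come
from~\cite{TW19}. For $K=K_3$, our median of three entries is essentially the
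explicit colouring rule of Argento, Charbit and Newman~\cite{ACN18}.

\subsection{Organization}

Section~\ref{sec:covers} constructs a cover of $K$ and introduces medians in it.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. In
Section~\ref{sec:extensions}, which the main proof does not need, we apply the
argument to other graphs, including powers of graphs of high girth.

\section{Covers and medians}\label{sec:covers}

\subsection{Trees and free groups}

Graphs are simple, and only covers and grids may be infinite. A \emph{covering
map} is a surjective homomorphism $\tau$ that maps the neighbourhood of each
vertex $x$ bijectively to that of $\tau(x)$. A \emph{lift} of a homomorphism $f$
is a homomorphism $F$ with $\tau\circ F=f$. A walk has exactly one lift from each
vertex above its starting point. Hence two lifts defined on a connected graph
are equal as soon as they agree at one vertex. We use two standard facts.

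\begin{itemize}
\item Every connected graph $I$ has a covering map $\tau\colon T\to I$ with $T$
a tree. The \emph{deck group} $\Gamma$ of automorphisms $\gamma$ of $T$
satisfying $\tau\circ\gamma=\tau$ is free. Whenever $\tau(p)=\tau(q)$, exactly
one $\gamma\in\Gamma$ has $\gamma p=q$. See~\cite[Sections 1.3 and 1.A]{Hat02}.
\item In a free group, every element other than $1$ has infinite order, any two
commuting elements are powers of a common element, and an element has at most
one fourth root. See~\cite[Chapter I]{LS77}.
\end{itemize}

\subsection{A cover made of tiles}

Let $K$ be a connected graph with at least one edge, in which no edge lies in
two squares. A \emph{tile} is either a square of $K$ or an edge lying in no
square. The tiles are complete bipartite subgraphs, not necessarily induced, and
they partition $E(K)$.

Let $I$ be the bipartite graph that joins each vertex of $K$ to the tiles
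containing it. Let $\tau\colon T\to I$ be its covering tree, with deck group
$\Gamma$ and distance function $d$. We call the vertices of $T$ \emph{nodes},
and those lying above $V(K)$ \emph{points}. If a node lies above a tile $B$, its
neighbours are points which $\tau$ maps bijectively to $V(B)$; draw a copy of
$B$ on them. Let $\Uu$ be the graph on the set of points formed by all these
copies. The group $\Gamma$ acts on $\Uu$ by automorphisms.

\begin{lemma}\label{lem:cover}
The graph $\Uu$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $\tau\colon\Uu\to K$ is a covering map. If $F,F'$ are lifts of the same
homomorphism from a connected graph to $K$, then $F'=\gamma F$ for a unique
$\gamma\in\Gamma$.
\item Closed walks of length $4$ in $K$ lift to closed walks.
\item $\Uu$ is connected and bipartite. Points $u,v$ in different colour classes
are adjacent in $\Uu$ if and only if $d(u,v)=2$.
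\end{enumerate}
\end{lemma}
\begin{proof}
(a) A point $x$ lies in exactly one copy of each tile containing $\tau(x)$.
These copies meet only in $x$, because $T$ is a tree, and the tiles partition
the edges at $\tau(x)$. So $\tau$ is a covering map. For the second claim, choose
$\gamma$ so that $F'$ and $\gamma F$ agree at one vertex.

(b) Such a walk either consists of backtracks, or stays in a tile and lifts to a
copy of that tile.

(c) The copies are connected bipartite graphs, glued at single points in the
pattern of the tree $T$. Thus $\Uu$ is connected, and each of its cycles lies in
one copy and is even. Finally, $d(u,v)=2$ means that $u$ and $v$ lie in a common
copy, which is complete bipartite.
\end{proof}

From now on, a \emph{class} is one of the two colour classes of $\Uu$. Each
element of $\Gamma$ either preserves or exchanges them.

\subsection{Medians}

Let $X$ be a tuple of nodes of odd length. Orient every edge of $T$ towards the
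side containing the majority of the entries of $X$. No node has two outgoing
edges, and edges outside the finite subtree spanned by $X$ point towards that
subtree. Following the arrows therefore leads to a sink, and all edges point
towards it. This node is the \emph{median} $\mu(X)$. For a triple, $\mu(p,q,z)$
is the node nearest to $z$ on the path from $p$ to $q$.

Suppose that the entries of $X$ are points of a single class. We round the
median by putting
\[
\nu(X):=\{\text{the points of that class nearest to $\mu(X)$ in $T$}\}.
\]
This set is non-empty, does not depend on the order of the entries, and satisfies
$\nu(\gamma X)=\gamma\,\nu(X)$ for $\gamma\in\Gamma$. We say that two sets of
points are \emph{joined} if each point of one is adjacent in $\Uu$ to each point
of the other.

\begin{lemma}\label{lem:median}
Let $X=(x_i)$ and $Y=(y_i)$ be tuples of points of the same odd length. Suppose
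that all $x_i$ lie in one class, and that $x_i$ is adjacent to $y_i$ in $\Uu$ for
each $i$. Then $\nu(X)$ and $\nu(Y)$ are joined.
\end{lemma}
\begin{proof}
Let $u\in\nu(X)$, $v\in\nu(Y)$, $m=\mu(X)$ and $m'=\mu(Y)$. As $u$ and $v$ lie in
different classes, it is enough to show that $d(u,v)\leq2$.

Suppose $m=m'$. If $m$ is a point, then $d(u,m)$ and $d(m,v)$ are $0$ and $2$ in
some order. Otherwise $m$ has a neighbour in each class, and both distances
are $1$.

Suppose $m\neq m'$, and consider the path from $m$ to $m'$. A majority of the
$x_i$ lie on the same side of its first edge as $m$. A majority of the $y_i$ lie
on the same side of its last edge as $m'$. Some index $i$ belongs to both
majorities, so the path from $x_i$ to $y_i$ passes through $m$ and then $m'$.
By the choice of $u$ and $v$ as nearest points,
\begin{align*}
d(u,v)&\leq d(u,m)+d(m,m')+d(m',v)\\
&\leq d(x_i,m)+d(m,m')+d(m',y_i)=d(x_i,y_i)=2.\qedhere
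\end{align*}
\end{proof}

The next lemma allows us to place one entry of a triple ``at infinity''.

\begin{lemma}\label{lem:far}
Let $a\in\Gamma\setminus\{1\}$ and let $p,q,z,z'$ be nodes. For all large enough
$j$, the medians $\mu(p,q,a^jz)$ and $\mu(p,q,a^jz')$ are equal and do not depend
on $j$.
\end{lemma}
\begin{proof}
Let $P$ be the path from $p$ to $q$, and let $Q$ be a finite subtree containing
$z$, $az$ and $z'$. Since $a$ has infinite order, at most one power of $a$ maps a
given node of $Q$ to a given node of $P$. Hence $a^jQ$ misses $P$ for all $j$
beyond some $j_0$. Consecutive translates of $Q$ intersect, so
$\bigcup_{j>j_0}a^jQ$ is a subtree disjoint from $P$. All its nodes have the same
nearest node on $P$.
\end{proof}

\section{Graphs with no edge in two squares are strongly multiplicative}
\label{sec:main}

We will associate an element of $\Gamma$, up to conjugacy, with each of the two
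factors. One of the two elements is always a fourth power, and the
corresponding factor can be coloured with medians.

\subsection{Zigzags and their periods}

Let $C$ be the cycle on $\ZZ_n$, with $n$ odd, and let
$\phi\colon C\times H\to K$ be a homomorphism. A \emph{zigzag} of an arc (an
oriented edge) $(h,h')$ of $H$ is a lift $x=(x_i)_{i\in\ZZ}$ to $\Uu$ of the
infinite walk
\[
\dots,\ \phi(-1,h'),\ \phi(0,h),\ \phi(1,h'),\ \phi(2,h),\ \dots,
\]
where $x_0$ lies above $\phi(0,h)$. The sequence $(x_{i+2n})$ is another lift of
this walk. So there is a unique $a\in\Gamma$ with $x_{i+2n}=ax_i$ for all $i$,
which we call the \emph{period} of $x$.

\begin{lemma}\label{lem:zigzag}
Let $x$ be a zigzag of $(h,h')$ with period $a$.
\begin{enumerate}[label=(\alph*),nosep]
\item The sequence $(x_{i+n})$ is a zigzag of $(h',h)$ with period $a$.
\item If $y$ is a zigzag of any arc $(h,h'')$ starting at $h$, then for some
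$\gamma\in\Gamma$ we have $y_i=\gamma x_i$ for all even $i$, and $y$ has period
$\gamma a\gamma^{-1}$.
\end{enumerate}
In particular, if $H$ is connected, then the periods of all zigzags are
conjugate.
\end{lemma}
\begin{proof}
Part (a) holds because $n$ is odd. For (b), choose $\gamma$ with
$y_0=\gamma x_0$. The walks from $\phi(i,h)$ to $\phi(i+2,h)$ through
$\phi(i+1,h')$ and through $\phi(i+1,h'')$ together form a closed walk of length
$4$. By Lemma~\ref{lem:cover}(b), lifts of these two walks that agree at one end
also agree at the other. Induction in both directions gives $y_i=\gamma x_i$ for
all even $i$. In particular $y_{2n}=\gamma ax_0=\gamma a\gamma^{-1}y_0$.
\end{proof}

\subsection{The product of two odd cycles}

Let $C'$ be the cycle on $\ZZ_{n'}$, with $n'$ odd. A homomorphism
$\phi\colon C\times C'\to K$ has zigzags for the arcs of $C'$ and, after
exchanging the factors, also for the arcs of $C$.

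\begin{lemma}\label{lem:torus}
For every homomorphism $\phi\colon C\times C'\to K$, some arc of $C'$ or of $C$
has a zigzag whose period is a fourth power in $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the graph on $\{(i,j)\in\ZZ^2: i\equiv j \pmod 2\}$ in which
neighbours differ by $(\pm1,\pm1)$. This is the square grid, drawn diagonally.
Define $f\colon\Lambda\to K$ by $f(i,j)=\phi(i\bmod n,\ j\bmod n')$. Any two walks
in the grid with the same ends differ by inserting and deleting backtracks and
boundaries of faces. By Lemma~\ref{lem:cover}(b), the lifts of their images from
a common point therefore end at a common point. Lifting walks from the origin
thus defines a lift $F\colon\Lambda\to\Uu$ of $f$.

The translations by $(n,n')$ and $(n,-n')$ preserve $\Lambda$ and $f$. Hence there
are $b,c\in\Gamma$ such that, on all of $\Lambda$,
\[
F(i+n,j+n')=b\,F(i,j),\qquad F(i+n,j-n')=c\,F(i,j).
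\]
Both $bc$ and $cb$ map $F(0,0)$ to $F(2n,0)$, so $bc=cb$. We can therefore write
$b=r^\alpha$ and $c=r^\beta$ with $r\in\Gamma$. Since $n$ is odd, both
translations exchange the two sides of the bipartite graph $\Lambda$. So $b$ and
$c$ exchange the classes of $\Uu$, which forces $\alpha$ and $\beta$ to be odd.

Now $i\mapsto F(i,\,i\bmod 2)$ is a zigzag of the arc $(0,1)$ of $C'$, with period
$bc=r^{\alpha+\beta}$. Likewise $j\mapsto F(j\bmod 2,\,j)$ is a zigzag of the arc
$(0,1)$ of $C$, with period $bc^{-1}=r^{\alpha-\beta}$. One of $\alpha+\beta$ and
$\alpha-\beta$ is divisible by $4$.
\end{proof}

\subsection{Colouring a factor}

\begin{lemma}\label{lem:colour}
Let $H$ be connected and let $\phi\colon C\times H\to K$ be a homomorphism. If
some arc of $H$ has a zigzag whose period is a fourth power, then $H\to K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:zigzag}, the period $a$ of every zigzag $x$ of an arc of $H$ is
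a fourth power. Let $s$ be the square of its unique fourth root. Then $s^2=a$,
and $s$ preserves the classes. Define
\[
A(x):=\begin{cases}
\nu(x_0,x_2,\dots,x_{2n-2}) & \text{if } a=1,\\
\nu(x_0,\ s^{-1}x_{n+1},\ a^jx_0)\ \text{ for all large } j & \text{if } a\neq1.
\end{cases}
\]
Each tuple has odd length and lies in one class, as only even indices occur. The
second line is well defined by Lemma~\ref{lem:far}.

Let $x$ and $y$ be zigzags of arcs starting at the same vertex $h$, and take
$\gamma$ from Lemma~\ref{lem:zigzag}(b). Passing from $x$ to $y$ applies $\gamma$
to the terms with even indices and conjugates $a$ and $s$ by $\gamma$. So
$A(y)=\gamma A(x)$, and the non-empty set $\tau(A(x))\subseteq V(K)$ depends only
on $h$. Let $\psi(h)$ be any element of it.

To see that $\psi$ is a homomorphism, let $x$ be a zigzag of an arc $(h,h')$. Then
$x'=(x_{i+n})$ is a zigzag of $(h',h)$ with the same $a$ and $s$. If $a=1$, then
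$x_{i+2n}=x_i$, so reordering the entries gives
\[
A(x')=\nu(x_n,x_{n+2},\dots,x_{3n-2})=\nu(x_1,x_3,\dots,x_{2n-1}).
\]
This set is joined to $A(x)$ by Lemma~\ref{lem:median}. If $a\neq1$, then
$x'_{n+1}=x_{2n+1}=s^2x_1$, so for large $j$,
\[
s^{-1}A(x')=\nu(s^{-1}x_n,\ x_1,\ a^js^{-1}x_n)=\nu(x_1,\ s^{-1}x_n,\ a^jx_1),
\]
where the last step uses Lemma~\ref{lem:far}. The last triple is adjacent, entry
by entry, to $(x_0,\ s^{-1}x_{n+1},\ a^jx_0)$. Hence $s^{-1}A(x')$ is joined to
$A(x)$, again by Lemma~\ref{lem:median}. In either case, applying $\tau$ shows that
$\psi(h)$ and $\psi(h')$ are adjacent in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\colon(G\times C')\cup(C\times H)\to K$ be a homomorphism, where $C$ and
$C'$ are odd cycles in the connected graphs $G$ and $H$. The domain of $\phi$ is
connected and has an edge, so we may assume the same of $K$ by passing to a
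component. Apply Lemma~\ref{lem:torus} to the restriction of $\phi$ to
$C\times C'$. If it gives an arc of $C'$, then Lemma~\ref{lem:colour} applied to
$C\times H$ yields $H\to K$. If it gives an arc of $C$, then the same lemma applied
to $G\times C'$, with the factors exchanged, yields $G\to K$.
\end{proof}

For example, when $K=K_3$, the cover $\Uu$ is the path on $\ZZ$, and $\Gamma$
consists of the translations by multiples of $3$. If $a$ is the translation by
$12\ell$ with $\ell>0$, the colouring above is
$\psi(h)=\max(x_0,\ x_{n+1}-6\ell)\bmod 3$.

\section{Extensions}\label{sec:extensions}

\subsection{Larger tiles}

We used only that the tiles are complete bipartite subgraphs partitioning
$E(K)$, and that each square lies inside a tile. Every graph with such a
partition is therefore strongly multiplicative, by the same proof. This allows
tiles such as $K_{2,3}$, whose edges lie in several squares.

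\subsection{Powers of graphs}

For odd $k$, the power $P_k(L)$ is the graph on $V(L)$ in which two vertices are
adjacent when $L$ has a walk of length exactly $k$ between them. Using adjoint
functors, Tardif and Wrochna~\cite{TW19} proved that $P_3(L)$ is strongly
multiplicative if $L$ has girth $>12$. They also made a conjecture about these
functors that would give the same for $P_k(L)$ and girth $>4k$. We do not settle
that conjecture, but its consequence follows from our argument with another
choice of $\Uu$.

\begin{theorem}\label{thm:powers}
Let $k$ be odd, and let $L$ be either a graph of girth $>4k$ or an odd cycle of
length $>2k$. Then $K=P_k(L)$ is strongly multiplicative.
\end{theorem}
\begin{proof}
The graphs $K$ and $L$ have the same components, so we may assume that $L$ is
connected and has an edge. Let $\tau\colon T\to L$ be its covering tree, with deck
group $\Gamma$. Regard every node as a point, and let $\Uu=P_k(T)$. Thus $x$ and
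$y$ are adjacent in $\Uu$ when $d(x,y)$ is odd and at most $k$. The graph $\Uu$ is
connected and bipartite, with the same classes as $T$.

By the assumption on $L$, two nodes with the same image under $\tau$ are equal if
their distance is even and at most $4k$. Lifting walks of length $k$ shows that
$\tau$ maps the neighbourhood of $x$ in $\Uu$ onto that of $\tau(x)$ in $K$. It does
so injectively, since two neighbours of $x$ are at even distance at most $2k$.
Similarly, the ends of a walk of length $4$ in $\Uu$ are at even distance at most
$4k$. This gives parts (a) and (b) of Lemma~\ref{lem:cover}.

In the proof of Lemma~\ref{lem:median}, the case $m=m'$ now gives $d(u,v)=1$, and
the case $m\neq m'$ gives $d(u,v)\leq d(x_i,y_i)\leq k$. As $d(u,v)$ is odd, $u$ and
$v$ are adjacent in $\Uu$, so that lemma still holds. Lemma~\ref{lem:far} and
Section~\ref{sec:main} use no other property of $\Uu$ and apply unchanged.
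\end{proof}

The circular clique $K_{p/q}$ has vertex set $\ZZ_p$, with two vertices adjacent
when their difference lies in $\{q,\dots,p-q\}$. For odd $p>2q$, multiplication by
$2$ is an isomorphism from $K_{p/q}$ to $P_k(C_p)$, where $k=p-2q$. The condition
$p>2k$ reads $p/q<4$. So for odd $p$, Theorem~\ref{thm:powers} also contains
Tardif's theorem on circular cliques~\cite{Tar05}.

\end{document}
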